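\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\pv}{\mathrm{p.v.}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the boundary Harnack inequalities for the regional fractional Laplacian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Guan's theorem that nonnegative harmonic functions of censored stable-like processes, $1<\alpha<2$, decay like $\mathrm{dist}(x,\partial G)^{\alpha-1}$ on $C^{1,\beta-1}$ open sets, $\alpha<\beta\le2$. Stopping the process at its first long jump shows that these functions are comparable to multiples of a mean exit time. This already gives the boundary Harnack inequality on Lipschitz open sets. The mean exit time is then estimated by two barriers, whose computation is reduced to a half space by a shear. No Harnack inequality, Carleson estimate, box method or Green function estimate is used.
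\medskip

{\bf MSC(2020)} Subject Classification: Primary 60J45, Secondary 31B25, 60J76
\end{abstract}

\section{\normalsize Introduction}

Fix $n\ge2$, $1<\alpha<2$, an open set $G\subset\R^n$, and a symmetric Borel function $\kappa$ on $\ol G\times\ol G$ with $0<C_1\le\kappa\le C_2$. The regional fractional-like Laplacian is the operator
\[
Lf(x)=\lim_{\eps\downarrow0}\int_{y\in G,\,|y-x|>\eps}(f(y)-f(x))J(x,y)\,dy,
\qquad J(x,y)=\frac{\kappa(x,y)}{|x-y|^{n+\alpha}} .
\]
We omit the usual normalizing constant, which does not affect harmonic functions. Write $\rho(x)=\mathrm{dist}(x,\partial G)$.

The boundary Harnack inequality (BHI) for the fractional Laplacian goes back to Bogdan \cite{B}. For $L$ with $\kappa\equiv1$ on $C^{1,1}$ open sets, Bogdan, Burdzy and Chen \cite{BBC} proved a BHI with the decay rate $\rho^{\alpha-1}$. Guan \cite{G} extended it to variable $\kappa$ and $C^{1,\beta-1}$ open sets, and proved a BHI without a rate on Lipschitz open sets. These two results, Theorems 1.1 and 1.2 of \cite{G}, are the ones we reprove. The proofs in \cite{G} combine barriers with a Harnack inequality, a Carleson estimate and comparisons of exit distributions from boxes.

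More general results are now known. Cho, Kim, Song and Vondra\v cek \cite{CKSV1,CKSV2} allow kernels that decay or blow up at the boundary. The paper \cite{CKSV2} covers all $C^{1,\eta}$ open sets, by means of a modified box method, Green potential estimates and a Carleson inequality. Cao and Chen \cite{CC} proved a uniform BHI on metric measure spaces which covers the Lipschitz case. Their key exit estimate is also obtained by a box method. For operators on $\R^n$ with even kernels, Ros-Oton and Serra \cite{RS} have a very short argument. It needs the operator to be bounded on smooth bump functions, as does the exit estimate \cite[Lemma 3.1]{BKK2}. This fails for $L$, which produces terms of order $\rho^{1-\alpha}$.

We now fix the definitions. Write $y=(\wt y,y_n)$. The set $G$ is Lipschitz with characteristics $(r_0,\Lambda)$, $r_0\le1$, if each $Q\in\partial G$ is the origin of an orthonormal coordinate system in which
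\[
G\cap B(0,r_0)=\{y_n>\Gamma(\wt y)\}\cap B(0,r_0),
\]
where $\Gamma(0)=0$ and $\Gamma$ is $\Lambda$-Lipschitz on $\{|\wt y|\le r_0\}$. It is $C^{1,\beta-1}$ if, in place of the Lipschitz bound, $\nabla\Gamma(0)=0$ and $|\nabla\Gamma(\wt x)-\nabla\Gamma(\wt y)|\le\Lambda|\wt x-\wt y|^{\beta-1}$ for $|\wt x-\wt y|\le2$. Such a set is Lipschitz with the same characteristics.

Let $(X_t)$ be the reflected stable-like process on $\ol G$. Its Dirichlet form is
\[
\mathcal E(f,f)=\frac12\iint_{G\times G}(f(x)-f(y))^2J(x,y)\,dx\,dy,\qquad
\mathcal F=\{f\in L^2(G):\mathcal E(f,f)<\infty\}.
\]
Put $\tau_V=\inf\{t\ge0:X_t\notin V\}$. A Borel function $u:G\to[0,\infty)$, extended by zero to $\partial G$, is \emph{harmonic} on an open set $O\subset G$ if $u(x)=E_xu(X_{\tau_V})$ for every open $V\Subset O$ and $x\in V$.

For $y\in G$ let $\xi(y)$ be a nearest point of $\partial G$, and let $\ol y=2\xi(y)-y$. The hypothesis of \cite{G} is that, for some $\delta\in(0,r_0)$, $C'>0$ and nonnegative $\psi_1,\psi_2\in C^1(\ol G\times\ol G)$,
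\begin{equation}\label{kappa}
\begin{cases}
\Big|\kappa(x,y)-\psi_1(x,y)-\psi_2(x,y)\dfrac{|x-y|^{n+\alpha}}{|x-\ol y|^{n+\alpha}}\Big|\le C'|x-y|, &\rho(x),\rho(y)<\delta,\\[8pt]
|\kappa(x,y)-\kappa(x,x)|\le C'|x-y|, &\rho(x),\rho(y)>\delta/2 .
\end{cases}
\end{equation}
Set $M=C'+\sup_{|x-y|<1}(|\nabla_y\psi_1|+|\nabla_y\psi_2|)(x,y)$.

\begin{theorem}\label{main}
Let $1<\alpha<\beta\le2$, let $G$ be a $C^{1,\beta-1}$ open set with characteristics $(r_0,\Lambda)$, and assume \eqref{kappa}. Let $Q\in\partial G$ and $0<r<r_0$. Suppose that $u\ge0$ is harmonic on $G\cap B(Q,r)$ and vanishes continuously on $\partial G\cap B(Q,r)$. Then
\[
\frac{u(x)}{\rho(x)^{\alpha-1}}\le C\,\frac{u(y)}{\rho(y)^{\alpha-1}},\qquad x,y\in G\cap B(Q,r/2),
\]
where $C=C(n,\alpha,\beta,\Lambda,\delta,C_1,C_2,M)$. Unless $u=0$ a.e.\ on $G$, both sides are positive.
\end{theorem}

This contains both cases of \cite[Theorem 1.1]{G}, namely $\beta=2$, and $\beta>\alpha$ with $\psi_2\equiv0$. The second theorem comes out as a step in the proof of the first, and needs no regularity of $\kappa$.

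\begin{theorem}\label{lip}
Let $G$ be a Lipschitz open set with characteristics $(r_0,\Lambda)$, $Q\in\partial G$ and $0<r<r_0$. Suppose that $u_1,u_2\ge0$ are harmonic on $G\cap B(Q,r)$ and vanish continuously on $\partial G\cap B(Q,r)$. Then, with $C=C(n,\alpha,\Lambda,C_1,C_2)$,
\[
u_1(x)u_2(y)\le C\,u_1(y)u_2(x),\qquad x,y\in G\cap B(Q,r/2).
\]
\end{theorem}

The simplification comes from three arguments. First, the probability of leaving a ball before an \emph{arbitrary} stopping time is controlled by the mean of that time (Lemma \ref{exit}). This follows by halving the radius once, and it replaces both bump functions and the box method. Second, stopping at the first long jump gives one inequality, \eqref{key}, from which both the boundedness and the decay of $u$ are read off. Third, a shear turns the barrier estimate into a single integral that is evaluated by scaling.

Several ideas are borrowed. The factorization of $u$ into a mean exit time and a weighted integral is due to Bogdan, Kulczycki and Kwa\'snicki \cite{BKK1} for stable processes. It was extended in \cite{BKK2,CC}, and \cite{CC} starts from the same probabilistic input as we do. Bounding $u$ by the weighted integral through a weighted supremum is a device of Caffarelli and Silvestre \cite{CS}; see also \cite{RS}. Separating the long jumps goes back to Meyer \cite{M}. The barriers, sums of two powers of the height function, are those of \cite{G} and rest on the half space integrals of \cite{BBC,G0}. Flattening the boundary and freezing the kernel are familiar from regularity theory; see Fall \cite{F}.

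\medskip
\noindent{\bf Normalization.} Dilate space by $3/(2r)>1$ and time by the $\alpha$-th power of this factor. The bounds $C_1,C_2,\Lambda,M$ remain valid and $\delta$ increases. So we assume from now on that $Q=0$ and $r=3/2<r_0$, and we set
\[
h(y)=y_n-\Gamma(\wt y),\qquad W=G\cap B(0,\tfrac32)=\{h>0\}\cap B(0,\tfrac32),\qquad D=G\cap B(0,1).
\]
The positive constants $c,C$, and those in $O(\cdot)$ and $\asymp$, depend only on the parameters listed in the theorem being proved. On $D$ we have $h\asymp\rho\le1$.

We quote two facts about $(X_t)$, due to Chen and Kumagai \cite{CK}. They apply because $|G\cap B(x,s)|\asymp s^n$ for $x\in\ol G$ and $s\le1$. Neither concerns the process killed at $\partial G$.
\begin{itemize}
\item[(a)] $(X_t)$ is a conservative Feller process on $\ol G$. It has a continuous transition density, which is at most $Ct|x-y|^{-n-\alpha}$ for $t\le1$. Here $C$ depends only on $n,\alpha,C_1,C_2$ and the constants in the volume bound.
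\item[(b)] (L\'evy system; see also \cite[Appendix A]{CK2}.) For every stopping time $\sigma$ and Borel $F\ge0$ vanishing on the diagonal,
\[
E_x\sum_{0<t\le\sigma}F(X_{t-},X_t)=E_x\int_0^\sigma\!\!\int_GF(X_t,y)J(X_t,y)\,dy\,dt .
\]
\end{itemize}

Section 2 constructs the barriers. Section 3, which is independent of it, compares harmonic functions with the mean exit time and proves Theorem \ref{lip}. Section 4 proves Theorem \ref{main}.

\section{\normalsize Super- and subharmonic functions}

In this section the hypotheses of Theorem \ref{main} are in force. Put $\gamma=(\beta-1)\wedge\frac\alpha2$. Then $\alpha-1<\gamma<1$, and $h$ is $C^{1,\gamma}$ on the cylinder $\{|\wt y|<3/2\}$ with norm at most $C$.

We record two consequences of \eqref{kappa}. For $x\in D$ with $\rho(x)<\delta$,
\begin{equation}\label{diag}
\psi_1(x,x)=\kappa(x,x),\qquad \psi_2(x,x)\le C .
\end{equation}
For the first, take $y=x$. For the second, take the midpoint $y$ of $x$ and $\xi(x)$. Then $|x-\ol y|\le3|x-y|$, so $\psi_2(x,y)\le C$, while $|\psi_2(x,x)-\psi_2(x,y)|\le M$. Next, for each $\eta>0$,
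\begin{equation}\label{inner}
|\kappa(x,y)-\kappa(x,x)|\le C(\eta)|x-y|,\qquad x\in D,\ \rho(x)\ge\eta,\ y\in G .
\end{equation}
It suffices to check this for $|x-y|<(\eta\wedge\delta)/4$. If $\rho(x)\ge3\delta/4$, use the second line of \eqref{kappa}. Otherwise use the first line, \eqref{diag}, and $|x-\ol y|\ge2\rho(y)-|x-y|\ge\eta$.

Fix $x\in D$. Let $\ell(y)=h(x)+\nabla h(x)\cdot(y-x)$ and $H=\{\ell>0\}$. Let $z^*$ be the mirror image of $z$ in the plane $\partial H$, and put
\[
d_H=\mathrm{dist}(x,\partial H)=h(x)/|\nabla h(x)|\asymp\rho(x).
\]
The function $h-\ell$ depends only on $\wt y$. Hence the shear
\[
\Psi(y)=y+(h(y)-\ell(y))e_n
\]
is a bi-Lipschitz, volume preserving map of the cylinder onto itself. It fixes $x$, and $z=\Psi(y)$ satisfies
\begin{equation}\label{shear}
\ell(z)=h(y),\qquad |z-x|\asymp|y-x|,\qquad |z-y|\le C|y-x|^{1+\gamma}.
\end{equation}
In particular $H\cap B(x,c)\subset\Psi(W)\subset H$.

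\begin{lemma}\label{freeze}
There are $a\in[C_1,C_2]$ and $b\in[0,C]$, depending on $x$, such that for $y\in W\setminus\{x\}$ and $z=\Psi(y)$,
\[
J(x,y)=\frac{a}{|x-z|^{n+\alpha}}+\frac{b}{|x-z^*|^{n+\alpha}}+O\big(|x-z|^{\gamma-n-\alpha}\big).
\]
\end{lemma}

\begin{proof}
Take $a=\kappa(x,x)$, and let $\eta<\delta/2$ be a small constant. By \eqref{shear},
\begin{equation}\label{direct}
|x-y|^{-n-\alpha}=|x-z|^{-n-\alpha}+O(|x-z|^{\gamma-n-\alpha}).
\end{equation}
If $\rho(x)\ge\eta$, take $b=0$ and use \eqref{inner}. If $\rho(x)<\eta$, take $b=\psi_2(x,x)$. For $|x-y|\ge\eta$ every term in the lemma is bounded, since $|x-z^*|\ge|x-z|$, and there is nothing to prove. So assume that $R:=\rho(x)+|x-y|<2\eta$.

The point $\xi=\xi(y)$ is within $2R$ of $x$ and $h(\xi)=0$, so $\ell(\xi)=O(R^{1+\gamma})$. The vector $y-\xi$ has length at most $R$ and is parallel to $\nabla h(\xi)=\nabla\ell+O(R^\gamma)$. Therefore $\xi$ is within $CR^{1+\gamma}$ of the orthogonal projection of $y$ on $\partial H$, and
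\[
|\ol y-z^*|\le|\ol y-y^*|+|y-z|\le CR^{1+\gamma}.
\]
On the other hand $|x-z^*|\ge d_H\vee|x-z|\ge cR$. For small $\eta$ it follows that
\begin{equation}\label{mirror}
|x-\ol y|^{-n-\alpha}=|x-z^*|^{-n-\alpha}+O(R^{\gamma-n-\alpha}).
\end{equation}
Finally, $\psi_i(x,y)=\psi_i(x,x)+O(|x-y|)$, by integration along the curve $\Psi^{-1}([x,z])\subset W$. Insert this, \eqref{diag}, \eqref{direct} and \eqref{mirror} in the first line of \eqref{kappa}, and use $R\ge c|x-z|$.
\end{proof}

Let $h_p=h^p$ on $W$ and $h_p=0$ on $\ol G\setminus W$. Put $q=\frac12(\gamma\wedge(1-\gamma))$ and
\[
w_\pm=A\,h_{\alpha-1}\pm h_{\alpha-1+q},\qquad A=2\sup_Wh^q .
\]
Then $w_\pm\asymp h_{\alpha-1}$ on $\ol G$.

\begin{proposition}\label{barrier}
There is a constant $\eta_0>0$ such that
\[
Lw_+\ge-C\quad\text{on }D,\qquad Lw_-\le-1\quad\text{on }D\cap\{h<\eta_0\}.
\]
\end{proposition}

\begin{proof}
Let $p\in\{\alpha-1,\alpha-1+q\}$, so that $p+\gamma<\alpha$. In the integral defining $Lh_p(x)$, substitute $z=\Psi(y)$ on $W$ and apply Lemma \ref{freeze}. The sets $G\setminus W$ and $H\setminus\Psi(W)$ are at distance at least $c$ from $x$, so the integrals over them are $O(1)$. Thus
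\begin{align*}
Lh_p(x)={}&\pv\int_H\big(\ell(z)^p-\ell(x)^p\big)\Big(\frac{a}{|x-z|^{n+\alpha}}+\frac{b}{|x-z^*|^{n+\alpha}}\Big)dz\\
&+O\Big(1+\int_H\frac{|\ell(z)^p-\ell(x)^p|}{|x-z|^{n+\alpha-\gamma}}\,dz\Big).
\end{align*}
The substitution does not affect the principal value. Indeed, $\Psi(B(x,\eps))$ and $B(x,\eps)$ differ within a shell of volume $O(\eps^{n+\gamma})$. For fixed $x$ the integrand there is $O(\eps^{1-n-\alpha})$, and $1+\gamma>\alpha$.

By scaling, the last integral equals
\[
h(x)^p\,d_H^{\gamma-\alpha}\int_{\R^n_+}\frac{|z_n^p-1|}{|z-e_n|^{n+\alpha-\gamma}}\,dz\le Ch(x)^{p+\gamma-\alpha}.
\]
It converges at $e_n$ because $1+\gamma>\alpha$, and at infinity because $p+\gamma<\alpha$.

In the main term, integrate first over the planes parallel to $\partial H$. Principal values over balls and over slabs agree, because near $x$ the integrand is an odd function of $z-x$ plus an integrable one. We get $c(n,\alpha)\,h(x)^pd_H^{-\alpha}(aI_-+bI_+)$, where
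\[
I_\pm=\pv\int_0^\infty\frac{s^p-1}{|1\pm s|^{1+\alpha}}\,ds
=\int_0^1\frac{(1-s^p)(s^{\alpha-1-p}-1)}{(1\pm s)^{1+\alpha}}\,ds
\]
by the substitution $s\mapsto1/s$ on $(1,\infty)$. Both $I_+$ and $I_-$ vanish for $p=\alpha-1$, and both are positive for $p=\alpha-1+q$. Hence
\[
\pm Lw_\pm\ge c\,h^{q-1}-Ch^{\gamma-1}\qquad\text{on }D .
\]
Since $q<\gamma<1$, the right side tends to $+\infty$ as $h\to0$, and the proposition follows.
\end{proof}

\section{\normalsize Boundary Harnack inequality on Lipschitz open sets}

In this section $G$ is only Lipschitz, and \eqref{kappa} is not assumed.

\begin{lemma}\label{exit}
For $x\in\ol G$, $0<s\le1$ and every stopping time $\sigma$,
\[
P_x(\tau_{B(x,s)}\le\sigma)\le Cs^{-\alpha}E_x\sigma .
\]
\end{lemma}

\begin{proof}
Write $\tau_s=\tau_{B(x,s)}$. For a constant time the bound is standard. By (a), $P_y(|X_t-y|\ge s/2)\le Cts^{-\alpha}$ for all $y\in\ol G$ and $t\le1$. On $\{\tau_s\le t\}$ either $|X_t-x|\ge s/2$ or $|X_t-X_{\tau_s}|\ge s/2$. So the strong Markov property gives
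\begin{equation}\label{EP}
P_x(\tau_s\le t)\le Cts^{-\alpha}.
\end{equation}
This is trivially true for $t>1$ as well.

Now let $E_x\sigma<\infty$, $\phi(s)=P_x(\tau_s\le\sigma)$ and $t>0$. If $\tau_s\le\sigma$, then one of the following occurs:
\begin{itemize}
\item[(i)] $\sigma>t$;
\item[(ii)] there is a jump longer than $s/4$ during $(0,\sigma]$;
\item[(iii)] $\tau_{s/2}\le\sigma$, and the path leaves $B(X_{\tau_{s/2}},s/4)$ within time $t$ after $\tau_{s/2}$.
\end{itemize}
Indeed, if (i) and (ii) fail, then $|X_{\tau_{s/2}}-x|\le3s/4$ and $\tau_s\le t$. We bound (i) by Markov's inequality, (ii) by (b), and (iii) by \eqref{EP} and the strong Markov property:
\[
\phi(s)\le t^{-1}E_x\sigma+Cs^{-\alpha}E_x\sigma+Cts^{-\alpha}\phi(s/2).
\]
Choose $t=s^\alpha/(8C)$. Since $2^\alpha\le4$, we obtain
\[
s^\alpha\phi(s)\le CE_x\sigma+\tfrac12(s/2)^\alpha\phi(s/2).
\]
Take the supremum over $s\in(0,1]$, which is finite, and absorb the last term.
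\end{proof}

Define
\[
g(x)=E_x\tau_D,\qquad T(f)=\int_G\frac{f(y)}{(1+|y|)^{n+\alpha}}\,dy .
\]
By right continuity of the paths, $g>0$ on $D$. By quasi-left continuity, $E_x\tau_V\uparrow g(x)$ as open sets $V\Subset D$ increase to $D$. For open $V\subset W$ and Borel $f\ge0$, fact (b), applied to the jumps into $G\setminus V$, gives
\begin{equation}\label{low}
E_x[f(X_{\tau_V});\tau_V<\infty]\ge c\,E_x\tau_V\;T(f1_{G\setminus V}),\qquad x\in V .
\end{equation}
For $c_0=(10+10\Lambda)^{-1}$ we have $B(\frac54e_n,2c_0)\Subset W\setminus\ol D$. So \eqref{low} with $f=1$ and $V=D$ shows that $g\le C$.

\begin{proposition}\label{factor}
Let $u\ge0$ be harmonic on $W$ and vanish continuously on $\partial G\cap B(0,3/2)$. Then $T(u)<\infty$ and
\[
u(x)\asymp T(u)\,g(x),\qquad x\in G\cap B(0,3/4).
\]
\end{proposition}

\begin{proof}
\emph{Lower bound.} Take $f=u$ in \eqref{low} and let $V\uparrow D$. This gives $u\ge c\,g\,T(u1_{G\setminus D})$ on $D$. Next let $y\in B(\frac54e_n,c_0)$ and $V=B(y,c_0)$. Lemma \ref{exit} with $\sigma=\tau_V$ gives $E_y\tau_V\ge c$, so $u(y)\ge cT(u1_D)$ by \eqref{low}. Integrating in $y$, we get $T(u1_{G\setminus D})\ge cT(u1_D)$. Hence $u\ge c\,g\,T(u)$ on $D$, and $T(u)<\infty$.

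\emph{Upper bound.} We first truncate $u$. Given $\eps>0$, choose $\eta>0$ so that $u\le\eps$ on $D\setminus U$, where $U=D\cap\{\rho>\eta\}\Subset W$. For $k\ge1$ put
\[
v(x)=\big(E_x[(u\wedge k)(X_{\tau_U})]-\eps\big)^+,\qquad x\in\ol G .
\]
Then $v$ is bounded, $v\le u$, and $v=0$ on $\ol G\cap B(0,1)\setminus U$. Also $v\uparrow(u-\eps)^+$ as $k\to\infty$. By the strong Markov property and Jensen's inequality, $v(x)\le E_xv(X_\sigma)$ for every stopping time $\sigma\le\tau_U$. It is enough to bound $v$ on $U$, uniformly in $k$ and $\eps$. Set
\[
d(x)=1-|x|,\qquad m=\sup_Ud^{\,n}v<\infty .
\]

Let $x\in U$, $s=d(x)/4$ and $\theta\in(0,1]$; the constants below do not depend on $\theta$. Let $\zeta$ be the time of the first jump longer than $\theta s$, and
\[
\sigma=\zeta\wedge\tau_U\wedge\tau_{B(x,s)} .
\]
For $z\in D$ the set $G$ contains the cone $\{z+y:\Lambda|\wt y|<y_n,\ |y|<1/2\}$. So jumps longer than $\theta s$ occur from $z$ at rate at least $c(\theta s)^{-\alpha}$. There is at most one such jump in $(0,\sigma]$, and (b) gives
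\begin{equation}\label{time}
E_x\sigma\le C(\theta s)^\alpha .
\end{equation}
If $z\in D$ and $|y-z|>\theta s$, then $|y-z|\ge\theta s(1+|y|)/3$. Hence, by (b) again,
\[
E_x[v(X_\sigma);\sigma=\zeta]\le C(\theta s)^{-n-\alpha}\,T(u)\,E_x\sigma .
\]
On $\{\sigma<\zeta\}$ we have $|X_\sigma-x|\le2s$, so $d(X_\sigma)\ge2s$ and $v(X_\sigma)\le ms^{-n}$. On this event, moreover, $v(X_\sigma)=0$ unless $X_\sigma\in U$, in which case $\sigma=\tau_{B(x,s)}$. By Lemma \ref{exit},
\[
E_x[v(X_\sigma);\sigma<\zeta]\le ms^{-n}P_x(\tau_{B(x,s)}\le\sigma)\le Cms^{-n-\alpha}E_x\sigma .
\]
Adding the two bounds, we arrive at
\begin{equation}\label{key}
v(x)\le C\big(\theta^{-n-\alpha}T(u)+m\big)\,d(x)^{-n-\alpha}\,E_x\sigma .
\end{equation}

We use \eqref{key} twice. With \eqref{time} it gives $m\le C\theta^{-n}T(u)+C\theta^\alpha m$. Fixing $\theta$ so that $C\theta^\alpha\le1/2$, we get $m\le CT(u)$. With $E_x\sigma\le g(x)$ it then gives
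\[
v(x)\le CT(u)\,d(x)^{-n-\alpha}g(x).
\]
Let $k\to\infty$ and $\eps\to0$, and note that $d>1/4$ on $B(0,3/4)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{lip}.} After normalization, $B(Q,r/2)=B(0,3/4)$. By Proposition \ref{factor}, both $u_1(x)u_2(y)$ and $u_1(y)u_2(x)$ are comparable to $T(u_1)T(u_2)g(x)g(y)$. \qed

\section{\normalsize Boundary Harnack inequality on $C^{1,\beta-1}$ open sets}

We return to the hypotheses of Theorem \ref{main}. It remains to estimate $g$. Dynkin's formula is needed only away from $\partial G$, where it is routine.

\begin{lemma}\label{dynkin}
Let $f$ be bounded and Borel on $\ol G$, and locally $C^{1,\gamma}$ in $D$. For open $V\Subset D$ and $x\in V$,
\[
E_xf(X_{\tau_V})=f(x)+E_x\int_0^{\tau_V}Lf(X_t)\,dt .
\]
\end{lemma}

\begin{proof}
If $f$ vanishes near $\ol V$, this follows from (b). Using a smooth cutoff, we may therefore assume that $f\in C^{1,\gamma}_c(D)$. By Taylor's formula, \eqref{inner}, the oddness of $\nabla f(x)\cdot(y-x)$ and $1+\gamma>\alpha$, the truncated integrals defining $Lf(x)$ converge. They are bounded by $C_f(1+|x|)^{-n-\alpha}$, uniformly in $\eps$. The symmetry of $J$ and dominated convergence give $\mathcal E(f,\varphi)=-\int_G\varphi\,Lf\,dx$ for all $\varphi\in\mathcal F$. So $f$ is in the domain of the $L^2$ generator, and
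\[
E_xf(X_t)-f(x)=\int_0^tE_xLf(X_s)\,ds
\]
for a.e.\ $x$. Both sides are continuous in $x$ by (a) and Scheff\'e's lemma, so the identity holds for all $x\in\ol G$. Thus $f(X_t)-\int_0^tLf(X_s)\,ds$ is a martingale. Optional stopping applies because $E_x\tau_V\le g(x)<\infty$.
\end{proof}

\begin{proposition}\label{rate}
We have $g\asymp\rho^{\alpha-1}$ on $G\cap B(0,3/4)$.
\end{proposition}

\begin{proof}
Recall that $w_\pm\asymp h^{\alpha-1}\asymp\rho^{\alpha-1}$ on $D$.

\emph{Lower bound.} Let $x\in G\cap B(0,3/4)$, $0<\eps<h(x)$ and $V=B(x,1/8)\cap\{h>\eps\}\Subset D$. Unless the process has left $B(x,1/8)$ at time $\tau_V$, we have $w_+(X_{\tau_V})\le C\eps^{\alpha-1}$. By Lemma \ref{dynkin}, Proposition \ref{barrier} and Lemma \ref{exit},
\begin{align*}
w_+(x)&\le E_xw_+(X_{\tau_V})+CE_x\tau_V\\
&\le C\eps^{\alpha-1}+CP_x(\tau_{B(x,1/8)}\le\tau_V)+CE_x\tau_V\le C\eps^{\alpha-1}+Cg(x).
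\end{align*}
Let $\eps\to0$.

\emph{Upper bound.} Let $V\Subset D$ be open, $g_V(x)=E_x\tau_V$ and $V'=V\cap\{h<\eta_0\}$. Outside $V'$ we have $g_V\le Cw_-$, because $g_V=0$ outside $V$, while $g_V\le C$ and $w_-\ge c$ on $D\cap\{h\ge\eta_0\}$. For $x\in V'$, the strong Markov property, Lemma \ref{dynkin} and Proposition \ref{barrier} give
\[
g_V(x)=E_x\tau_{V'}+E_xg_V(X_{\tau_{V'}})\le C\big(E_x\tau_{V'}+E_xw_-(X_{\tau_{V'}})\big)\le Cw_-(x).
\]
Let $V\uparrow D$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} By Propositions \ref{factor} and \ref{rate},
\[
u(x)\asymp T(u)\,\rho(x)^{\alpha-1},\qquad x\in G\cap B(0,3/4)=G\cap B(Q,r/2).
\]
Here $T(u)$ is finite, and it is positive unless $u=0$ a.e. Apply this at $x$ and at $y$. \qed

\end{document}
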